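# A short proof of the Poisson bracket formula on the center of the elliptic algebra $\mathcal A_{q,p}(\widehat{sl}(2)_c)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avan, Frappat, Rossi and Sorba showed that a trace $t(z)$ is central in $\mathcal A_{q,p}(\widehat{sl}(2)_c)$ at $c=-2$, and they computed the Poisson bracket $\{t(z),t(w)\}$. The known proofs reorder a product of four Lax matrices and then show that the derivative of a product of four $R$-matrices vanishes. We remove both steps. We replace one of the two traces by another trace with the same value at $c=-2$. The two then commute up to a scalar at every level, and the bracket is the derivative of that scalar. The same computation proves centrality.

## 1. The theorem

### The $R$-matrix

Let $R(x)\in\operatorname{End}(\mathbb C^2\otimes\mathbb C^2)$ be Baxter's eight-vertex matrix with nome $p$ and crossing parameter $q$, in the unitary normalization of [1, 5]. With $(y;q^4)_\infty=\prod_{n\ge0}(1-yq^{4n})$, put

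$$
\tau(x)=x^{-1}\frac{(qx^2;q^4)_\infty\,(q^3x^{-2};q^4)_\infty}{(qx^{-2};q^4)_\infty\,(q^3x^{2};q^4)_\infty},
$$

and set $R^+(x)=\tau(q^{1/2}x^{-1})R(x)$ and $R^-(x)=\tau(q^{1/2}x)^{-1}R(x)$. Thus

$$
R^+(x)=U(x)\,R^-(x),\qquad U(x):=\tau(q^{1/2}x)\,\tau(q^{1/2}x^{-1}). \tag{1}
$$

The scalar $U$ does not depend on $p$.

Let $s=-p^{1/2}$ and $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Subscripts $1,2$ refer to the two tensor factors. We write $T_1$ and $\operatorname{tr}_1$ for the transposition and the trace in the first factor.

We never need the entries of $R$. We use only its standard crossing symmetry and quasi-periodicity:

$$
\big(R^-(x)^{-1}\big)^{T_1}=\sigma_1\,R^-(-x/q)\,\sigma_1, \tag{2}
$$

$$
\sigma_i\,R^+(sx)\,\sigma_i=R^-(x)\qquad(i=1,2). \tag{3}
$$

Both are recorded in the paper of Foda et al. that defines the algebra. Identity (2) is [5, eq. (9)] combined with unitarity, $R^-_{12}(x)^{-1}=R^+_{21}(1/x)$ [5, eq. (8)]. Identity (3) is [5, eq. (11)].

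Let $S^\pm$ be the matrices $R^\pm$ with $s$ replaced by

$$s^*=q^{-c}s,$$

so that their nome is $pq^{-2c}$. They are usually written $R^{*\pm}$. They satisfy (1) with the same $U$, and (3) with $s^*$ in place of $s$.

### The algebra

The algebra $\mathcal A_{q,p}(\widehat{sl}(2)_c)$ is generated by the coefficients of an invertible $2\times2$ matrix $L(z)=\sum_{n\in\mathbb Z}L_nz^n$ satisfying

$$
R^\pm(z/w)\,L_1(z)L_2(w)=L_2(w)L_1(z)\,S^\pm(z/w). \tag{4}
$$

The relation with the sign $+$ is the defining one, and by (1) it is equivalent to the one with the sign $-$. The definition also imposes a parity condition on the modes and fixes the quantum determinant. We use neither.

We follow the conventions in which the theorem is stated and proved in [1, 2, 4]. One computes with the generating functions $L(z)^{\pm1}$, the $R$-matrices are meromorphic functions, and identities are understood at generic $z/w$. As in those papers, nothing is asserted about terms supported at the poles.

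The level $c$ is a parameter, and we put $\varepsilon=c+2$. Define

$$
M(z)=\sigma L(sz)\sigma,\qquad t(z)=\operatorname{tr}\big(L(q^cz)\,M(z)^{-1}\big).
$$

In the notation of [1], $M(z)=L^-(z)$ and $L(q^cz)=L^+(q^{c/2}z)$.

**Theorem** (Avan–Frappat–Rossi–Sorba [1, Theorems 1 and 2]).

**(a)** At $c=-2$, the series $t(z)$ is central.

**(b)** Define the bracket at $c=-2$ by $[t(z),t(w)]=\varepsilon\{t(z),t(w)\}+O(\varepsilon^2)$. Then, with $x=z/w$ and $y=w/z$,

$$
\{t(z),t(w)\}=-(\ln q)\Big(y\frac{d}{dy}\ln\tau(q^{1/2}y)-x\frac{d}{dx}\ln\tau(q^{1/2}x)\Big)\,t(z)\,t(w). \tag{5}
$$

## 2. Earlier proofs and what is new

The trace construction is due to Reshetikhin and Semenov-Tian-Shansky [7], for quantum affine algebras. In that case Frenkel and Reshetikhin [6] computed the bracket using a free field realization.

In the elliptic case I know of three proofs: the original [1], its extension to $sl(N)$ [2, §3], and the extension to higher traces by Avan, Frappat and Ragoucy [4, §5]. All have the same three stages.

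1. Prove centrality.
2. Move the two Lax matrices in $t(w)$ past the two in $t(z)$. These four exchanges produce a scalar times a matrix, which in the form given in [2] is
$$
\mathcal M=\Big(\big(R_{21}(w/z)\,R_{21}(q^{c+2}w/z)^{-1}R_{12}(z/w)^{-1}\big)^{T_2}\,R_{12}(q^cz/w)^{T_2}\Big)^{T_2}.
$$
3. Show that $\mathcal M=1$ and $d\mathcal M/dc=0$ at the critical level.

In [1], stage 3 is a long calculation with elliptic functions. In [2] and [4] it is done by differentiating the crossing and unitarity relations. These two are the simplest earlier proofs that I know.

The proof below needs neither stage 2 nor stage 3. The idea is to freeze the shift $q^c$ in one trace at its critical value. At every level $c$, define

$$
u(z)=\operatorname{tr}\big(L(q^{-2}z)\,M(z)^{-1}\big).
$$

Then $u(z)=t(z)$ at $c=-2$. The following exact relation is, to my knowledge, new.

**Proposition.** At every level $c$,

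$$
u(z)\,t(w)=\frac{U(z/w)}{U(q^{-\varepsilon}z/w)}\;t(w)\,u(z). \tag{6}
$$

Scalar exchange relations between traces were known on the surfaces $s^m(s^*)^n=q^{-2}$ in parameter space [3]. For $t(z)$ the relevant surface is $c=-2$ itself, so those relations cannot be differentiated in $c$. Relation (6) can.

Two ingredients are borrowed. Removing $R$-matrices under a partial trace by crossing symmetry is the usual way to prove centrality, as in [7], [1] and [3, §5.1]. The fact that the bracket does not depend on how central elements are lifted away from the critical level is also standard; see [6, §2.1]. Both are proved below in the form needed.

## 3. Proof

Throughout, $x=z/w$.

### Step 1. A trace identity

For any $2\times2$ matrix $Z$ with entries in the algebra,

$$
\operatorname{tr}_1\big(R^-(q^{-2}x)\,Z_1\,R^-(x)^{-1}\big)=(\operatorname{tr}Z)\cdot 1. \tag{7}
$$

Indeed, put $E=R^-(q^{-2}x)$, $F=R^-(x)^{-1}$ and $G=\sigma_1R^-(-x/q)\sigma_1$. Identity (2) at $x$ says $F^{T_1}=G$, and at $-x/q$ it says $E^{T_1}=G^{-1}$. Hence $E^{T_1}F^{T_1}=1$.

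For any numerical matrices $E$ and $F$,

$$\operatorname{tr}_1(EZ_1F)=\operatorname{tr}_1\big((E^{T_1}F^{T_1})^{T_1}Z_1\big),$$

because for $E=e\otimes e'$ and $F=f\otimes f'$ both sides equal $\operatorname{tr}(feZ)\,e'f'$. This gives (7).

### Step 2. Conjugating $u(z)$ by $L(w)$

Put $A=L(q^{-2}z)$ and $B=M(z)$, so that $u(z)=\operatorname{tr}(AB^{-1})$. We have

$$
\begin{aligned}
R^-(q^{-2}x)\,A_1\,L_2(w)&=L_2(w)\,A_1\,S^-(q^{-2}x),\\
R^-(x)\,B_1\,L_2(w)&=L_2(w)\,B_1\,S^-(q^{c}x).
\end{aligned}
$$

The first line is (4) with the sign $-$ at $(q^{-2}z,w)$. The second is (4) with the sign $+$ at $(sz,w)$, conjugated by $\sigma_1$; here we use (3) and $sx=s^*q^cx$.

Multiply the first line on the right by the inverse of the second:

$$
R^-(q^{-2}x)\,A_1B_1^{-1}\,R^-(x)^{-1}
=L_2(w)\,A_1\,S^-(q^{-2}x)\,S^-(q^cx)^{-1}B_1^{-1}\,L_2(w)^{-1}.
$$

Now apply $\operatorname{tr}_1$. The left side becomes $u(z)\cdot1$ by (7). On the right, the outer factors $L_2(w)^{\pm1}$ come out of the trace. Therefore

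$$
\boxed{\;L(w)^{-1}\,u(z)\,L(w)=\operatorname{tr}_1\big(A_1\,S^-(q^{-2}x)\,S^-(q^cx)^{-1}\,B_1^{-1}\big).\;} \tag{8}
$$

At $c=-2$ the two matrices $S^-$ cancel, and the right side is $u(z)\cdot 1$. So $t(z)=u(z)$ commutes with $L(w)$. **This proves (a).**

### Step 3. Evaluating (8) at two points

Let $c$ be arbitrary again. Replacing $w$ by $q^cw$ in (8) gives

$$
L(q^cw)^{-1}\,u(z)\,L(q^cw)=\operatorname{tr}_1\big(A_1\,S^-(q^{-\varepsilon}x)\,S^-(x)^{-1}\,B_1^{-1}\big). \tag{9}
$$

Next replace $w$ by $sw$ in (8), and conjugate by $\sigma$. Since $s=q^cs^*$, the arguments of $S^-$ become $q^{-\varepsilon}x/s^*$ and $x/s^*$. By (3), $\sigma_2S^-(\xi/s^*)\sigma_2=S^+(\xi)$. Hence

$$
M(w)^{-1}\,u(z)\,M(w)=\operatorname{tr}_1\big(A_1\,S^+(q^{-\varepsilon}x)\,S^+(x)^{-1}\,B_1^{-1}\big). \tag{10}
$$

Since $S^-=S^+/U$, the right sides of (9) and (10) differ only by a scalar:

$$
L(q^cw)^{-1}\,u(z)\,L(q^cw)=\frac{U(x)}{U(q^{-\varepsilon}x)}\;M(w)^{-1}\,u(z)\,M(w).
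$$

Multiply by $L(q^cw)$ on the left and by $M(w)^{-1}$ on the right, and take the trace. The result is (6). **This proves the Proposition.**

### Step 4. Expanding in $\varepsilon$

We have $t(z)=u(z)+\varepsilon\,v(z)$, where

$$
v(z)=\operatorname{tr}\Big(\sum_n\frac{q^{cn}-q^{-2n}}{\varepsilon}\,L_nz^n\,M(z)^{-1}\Big)
$$

is regular at $\varepsilon=0$. By (a), $[v(z),t(w)]=O(\varepsilon)$. So, modulo $\varepsilon^2$, relation (6) gives

$$
[t(z),t(w)]\equiv[u(z),t(w)]
=\Big(\frac{U(x)}{U(q^{-\varepsilon}x)}-1\Big)\,t(w)\,u(z)
\equiv\varepsilon\,(\ln q)\,\frac{xU'(x)}{U(x)}\;t(z)\,t(w).
$$

The last congruence uses $t(w)u(z)=t(z)t(w)$ at $\varepsilon=0$. Finally, by the definition of $U$ in (1), with $y=1/x$,

$$
\frac{xU'(x)}{U(x)}=x\frac{d}{dx}\ln\tau(q^{1/2}x)-y\frac{d}{dy}\ln\tau(q^{1/2}y).
$$

This gives (5) and **proves (b).** $\qquad\blacksquare$

## 4. Higher rank

The same proof gives the $sl(N)$ version of the theorem [2, Theorems 2 and 3]. Replace $q^{-2}$ by $q^{-N}$ and put $\varepsilon=c+N$. In the notation of [2], replace $\tau$ by $\tau_N$, and replace conjugation by $\sigma$ with $X\mapsto aXa^{-1}$, where $a=g^{1/2}hg^{1/2}$.

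Besides (1) and (4), the argument uses only

$$
R^-(q^{-N}x)^{T_1}\big(R^-(x)^{-1}\big)^{T_1}=1,\qquad
a_1R^+(sx)a_1^{-1}=R^-(x),\qquad
a_2R^-(x/s)a_2^{-1}=R^+(x),
$$

and the last two identities for $S^\pm$ and $s^*$. The first two are the crossing-unitarity and quasi-periodicity of Belavin's matrix [2, §2.2]. The third follows from the second by exchanging the tensor factors, replacing $x$ by $1/x$ and inverting, since $R^\pm_{21}(1/x)^{-1}=R^\mp_{12}(x)$.

## References

[1] J. Avan, L. Frappat, M. Rossi, P. Sorba, *Poisson structures on the center of the elliptic algebra $\mathcal A_{q,p}(\widehat{sl}(2)_c)$*, Phys. Lett. A 235 (1997); arXiv:q-alg/9705012.

[2] J. Avan, L. Frappat, M. Rossi, P. Sorba, *Deformed $\mathcal W_N$ algebras from elliptic $sl(N)$ algebras*, Comm. Math. Phys. 199 (1999); arXiv:math/9801105.

[3] J. Avan, L. Frappat, E. Ragoucy, *Deformed Virasoro algebras from elliptic quantum algebras*, Comm. Math. Phys. 354 (2017); arXiv:1607.05050.

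[4] J. Avan, L. Frappat, E. Ragoucy, *Elliptic deformation of $\mathcal W_N$-algebras*, SciPost Phys. 6 (2019); arXiv:1810.11410.

[5] O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa, H. Yan, *An elliptic quantum algebra for $\widehat{sl}_2$*, Lett. Math. Phys. 32 (1994); arXiv:hep-th/9403094.

[6] E. Frenkel, N. Reshetikhin, *Quantum affine algebras and deformations of the Virasoro and $\mathcal W$-algebras*, Comm. Math. Phys. 178 (1996); arXiv:q-alg/9505025.

[7] N. Yu. Reshetikhin, M. A. Semenov-Tian-Shansky, *Central extensions of quantum current groups*, Lett. Math. Phys. 19 (1990), 133–142.
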